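\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sq}[1]{\lvert #1\rvert^2}
\newcommand{\dg}{\dagger}
\DeclareMathOperator{\End}{End}

\title{Adjoint functors between dagger categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an adjoint functor theorem for dagger categories. It holds for Hilbert $*$-categories with a generator, which are defined by universal properties alone. It rests on a stronger fact: every ordinary adjunction between such categories is isomorphic to a dagger adjunction. Consequently:
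a dagger functor has a dagger adjoint exactly when it preserves finitely based dagger limits and has finite solution sets;
left and right adjoints always coincide;
the dagger is determined by the underlying category up to dagger equivalence.
The same method shows that the dualizable algebraic bimodules over a simple unital C*-algebra form a unitary tensor category.
\end{abstract}

\section{Introduction}

In a dagger category every morphism $f\colon X\to Y$ has a reversal $f^\dg\colon Y\to X$, and a \emph{dagger adjunction} is an adjunction both of whose functors commute with reversal. Heunen and Karvonen developed limits in this setting, and asked for an adjoint functor theorem to go with them~\cite[Section~7]{HK}. They identified two obstacles.
\begin{itemize}
\item Freyd's proof uses \emph{infinite products}. But dagger equalizers and infinite dagger products together force a category to be indiscrete.
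\item \emph{Universal arrows} are chosen one object at a time, and are only unique up to a non-unitary isomorphism. The functor $F$ that they assemble into has no reason to preserve the dagger.
\end{itemize}
Finite solution sets take care of the first obstacle. The second is more serious. It asks for a new inner product on every object $FX$, compatible with all morphisms at once, and so resembles unitarizing a representation of a very large group.

This article shows that the second obstacle disappears for the \emph{Hilbert $*$-categories} of Di Meglio and Heunen~\cite{DH}. These are the additive dagger categories with finite dagger products, dagger kernels, and directed colimits of dagger monomorphisms. They include the categories of Hilbert spaces, of unitary representations of a group, and of modules over a von Neumann algebra.

\begin{maintheorem}
Every adjunction between Hilbert $*$-categories with generators is isomorphic to a dagger adjunction.
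\end{maintheorem}

Neither functor is assumed to be linear, continuous, or related to the dagger in any way. The categories are not assumed to have a norm or a field of scalars, and their morphisms may be unbounded. The theorem has the following consequences for these categories.
\begin{itemize}
\item There is a \emph{dagger adjoint functor theorem}: a dagger functor has a dagger adjoint if and only if it preserves finitely based dagger limits and has finite solution sets. No compatibility between the solution sets is needed.
\item Every adjunction is \emph{ambidextrous}, and its monad is isomorphic to a dagger Frobenius monad.
\item The dagger is \emph{essentially unique}: equivalent categories are dagger equivalent.
\end{itemize}
The directed colimits cannot simply be omitted. We show that the adjoint functor theorem fails for the finitely based dagger complete categories of~\cite{HK}, even when they admit polar decomposition.

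Section~\ref{sec:hilbert} collects what we need about Hilbert $*$-categories. Section~\ref{sec:bounded} shows that adjoint functors are automatically bounded in a suitable sense. Section~\ref{sec:averaging} proves the fixed point theorem at the heart of the article, and Section~\ref{sec:adjunctions} derives the theorem above from it. Section~\ref{sec:aft} contains the adjoint functor theorem and the counterexamples. Finally, Section~\ref{sec:bimodules} applies the same argument to simple C*-algebras.

We close the introduction with earlier work. The criterion of~\cite[Theorem~7.1]{HK} builds a dagger adjoint out of a dagger functor in the opposite direction and a weakly universal natural transformation. Likewise, the characterizations of adjunctions by finite Jones index in~\cite{KPW,CCH} take both functors to preserve the dagger. Here no such functor is given. The adjoints of~\cite{HNP} are taken with respect to a Hilbert space valued inner product, and are a different notion. The semisimple case is elementary; see~\cite{Baez}, and~\cite{Reutter} for a monoidal version for equivalences. For equivalences our theorem is a relative of the results that isomorphisms of operator algebras are similar to $*$-isomorphisms~\cite{Gardner,Okayasu,Mori,AK}.

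Closest in method is the theorem of Pisier and of Christensen and Sinclair that a completely bounded projection onto a von Neumann subalgebra yields a conditional expectation~\cite{Pisier,CS}. We borrow from~\cite{CS} the idea of averaging over isometric columns, which is also used for automorphisms of simple C*-algebras in~\cite{CamS}. The averaging in~\cite{CS} relies on weak* compactness, which is not available here. We obtain convergence in norm instead, using a renorming as in~\cite{BFGM} and a minimization suggested by~\cite{CNP}. The comparison of projections is adapted from Baer $*$-rings~\cite{Berberian}, and the diagonal arguments from automatic continuity~\cite{Sinclair}.

\section{Hilbert $*$-categories}\label{sec:hilbert}

This section fixes conventions and adapts some standard operator theory. Categories are locally small, and terminology for dagger categories follows~\cite{HK}. We write $1$ for identities and $\sq f$ for $f^\dg f$. For self-adjoint endomorphisms, $a\le b$ means that $b-a=\sq f$ for some $f$. A \emph{contraction} is a morphism with $\sq f\le1$.

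\begin{definition}[\cite{DH}]\label{def:hilbert}
A \emph{Hilbert $*$-category} is a dagger category such that:
\begin{itemize}
\item it has a zero object, binary dagger products, and dagger kernels;
\item every diagonal $X\to X\oplus X$ is a kernel;
\item its wide subcategory of dagger monomorphisms has directed colimits.
\end{itemize}
An object $Y$ is a \emph{generator} if for every nonzero $f\colon X\to X'$ there is $g\colon Y\to X$ with $fg\neq0$.
\end{definition}

\begin{example}
The following are Hilbert $*$-categories with a generator; see~\cite{DH} for the first three.
\begin{itemize}
\item Real, complex, or quaternionic Hilbert spaces, with bounded linear maps.
\item Unitary representations of a group, with bounded intertwiners.
\item Self-dual Hilbert modules over a von Neumann algebra.
\item Any product of such categories, like $\cat{Hilb}^{\mathbb N}$. Here a morphism is an arbitrary sequence of bounded maps, so it need not have a finite norm.
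\end{itemize}
\end{example}

We use the axioms through the following known facts.

\begin{theorem}[\cite{DM,DH}]\label{thm:known}
In a Hilbert $*$-category:
\begin{enumerate}[(a)]
\item hom-sets are rational vector spaces, composition is bilinear, the dagger is additive, $\le$ is a partial order compatible with addition, and $\sq f=0$ implies $f=0$;
\item contractions are closed under composition and daggers;
\item if $a\ge b\ge0$ and $b$ is invertible, then so is $a$;
\item every increasing net of self-adjoint endomorphisms with an upper bound has a supremum;
\item every family of objects $X_i$ has a sum $\bigoplus_i X_i$, with morphisms $\pi_i\colon\bigoplus_i X_i\to X_i$ and $\iota_i=\pi_i^\dg$ satisfying $\pi_i\iota_j=\delta_{ij}$. A family $f_i\colon Z\to X_i$ is of the form $\pi_if$ if and only if the finite sums $\sum\sq{f_i}$ have an upper bound. In that case $f$ is unique, and $\sq f$ is the supremum of these sums.
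\end{enumerate}
\end{theorem}

By (d), the order is archimedean:
\begin{equation}\label{eq:arch}
\text{if $a\ge0$ and $na\le b$ for all $n$, then $a=0$.}
\end{equation}
Indeed, $s=\sup_n na$ satisfies $s\le s-a$. In particular $\inf_n\frac1n=0$, so that
\begin{equation}\label{eq:closed}
\text{if $a\le\tfrac1n$ for all $n$, then $a\le0$.}
\end{equation}
Put $\norm f=\inf\{r\in\mathbb Q_{>0}\mid \sq f\le r^2\}$, and call $f$ \emph{bounded} when this is finite. By~\eqref{eq:closed}, $f$ is a contraction exactly when $\norm f\le1$. The next lemma is a standard argument about ordered $*$-rings; compare~\cite{Handelman}.

\begin{lemma}\label{lem:cstar}
The bounded morphisms $X\to X'$ form a real Banach space. The bounded endomorphisms of $X$ form a real C*-algebra, whose order is $\le$.
\end{lemma}
\begin{proof}
The triangle inequality follows from $\sq{f+g}\le(1+t)\sq f+(1+t^{-1})\sq g$ for rational $t>0$, and definiteness from~\eqref{eq:closed}. By (b), the norm is submultiplicative and invariant under the dagger. For self-adjoint $a$ and rational $r>0$, the identities
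\[
2r(r\pm a)=(r\pm a)^2+(r^2-a^2),\qquad
2r(r^2-a^2)=(r-a)(r+a)(r-a)+(r+a)(r-a)(r+a)
\]
show that $a^2\le r^2$ is equivalent to $-r\le a\le r$. Hence $\norm{f^\dg f}=\norm f^2$.

Let $a_n$ be self-adjoint with $\norm{a_{n+1}-a_n}\le2^{-n}$. Then $a_n-2^{1-n}$ increases and $a_n+2^{1-n}$ decreases, so $a_n$ converges to the supremum of the former. Completeness follows, by viewing any $f\colon X\to X'$ as an off-diagonal entry of a self-adjoint endomorphism of $X\oplus X'$.

Finally, $c=(1+\sq f)^{-1}$ exists by (c), and $c^2\le c$ makes it a contraction. These are the axioms of a real C*-algebra~\cite{Goodearl}. If $a\ge0$ is bounded with negative part $a_-$, then $-a_-^3=a_-aa_-\ge0$, so $a_-=0$. Hence the two orders agree.
\end{proof}

For any $f$, both $c=(1+\sq f)^{-1}$ and $fc$ are contractions. Thus \emph{every morphism is a fraction $(fc)c^{-1}$ of bounded ones}. In particular, real scalars commute with all morphisms. Any $b\ge0$ has a square root $b^{1/2}=(1-c)^{1/2}(c^{1/2})^{-1}$, where $c=(1+b)^{-1}$.

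Write $X^I$ for the sum of $I$ copies of $X$. The $\pi_i$ are jointly monic and the $\iota_i$ jointly epic, so a morphism $t\colon X^I\to Z^J$ is determined by its entries $t_{ji}=\pi_jt\iota_i$. Applying (e) to $t$ and to $t^\dg$ shows that $\norm t$ is the supremum of the norms of its finite submatrices. Call $f\colon X\to Z$ \emph{amplifiable} if for every set $I$ there is a morphism $f^I\colon X^I\to Z^I$ with entries $\delta_{ij}f$. Amplifiable morphisms include the bounded ones, and are closed under sums, composites and daggers.

It also follows from (e) that dagger monomorphisms $E_i\to X$ with orthogonal ranges combine into a dagger monomorphism $\bigoplus_i E_i\to X$. Hence one can add up any family of partial isometries with orthogonal initial projections and orthogonal final projections.

\begin{lemma}\label{lem:basic}
In a Hilbert $*$-category:
\begin{enumerate}[(i)]
\item for $b\ge0$ and real $\lambda>0$ there is a \emph{spectral projection} $e$, which commutes with $b$ and satisfies $be\ge\lambda e$ and $b(1-e)\le\lambda(1-e)$;
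\item if $f\ne0$, there is a nonzero partial isometry of the form $fgf$;
\item any class of morphisms out of an object has a joint dagger kernel;
\item if $s$ is split monic, then $\sq s$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $c=(1+b)^{-1}$ and $d=(1+\lambda)^{-1}-c$, and let $e$ project onto the kernel of $d_-$. Then $e$ commutes with $c$, and $de=d_+$ and $d(1-e)=-d_-$. Now use $b-\lambda=(1+\lambda)c^{-1/2}dc^{-1/2}$.

(ii) By~\eqref{eq:closed}, $b=\sq f$ has a nonzero spectral projection $kk^\dg$, with $k$ dagger monic. Then $a=k^\dg bk$ is invertible, and $fka^{-1/2}k^\dg=f(ka^{-3/2}k^\dg f^\dg)f$ is a partial isometry with initial projection $kk^\dg$.

(iii) Take a maximal orthogonal family of nonzero dagger subobjects killed by all the given morphisms, and let $k$ be their sum. If $g$ is killed by all of them, then so is $(1-kk^\dg)g$. This morphism vanishes by (ii) and maximality.

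(iv) As $s$ is a kernel, it is an isomorphism followed by a dagger monomorphism.
\end{proof}

By (iii) there are dagger intersections. Hence Hilbert $*$-categories are finitely based dagger complete~\cite[Section~5]{HK}.

\begin{definition}
A \emph{central projection} is a natural endomorphism $z$ of the identity functor whose components are projections. We usually omit the subscript from $z_X$. A \emph{partition} is an orthogonal family $(z_\alpha)$ of central projections such that $f=0$ whenever $fz_\alpha=0$ for all $\alpha$.
\end{definition}

Every class $\mathcal F$ of morphisms has a central \emph{support} $z$: let $1-z_X$ project onto the joint kernel of all composites $fg$ with domain $X$ and $f\in\mathcal F$. Any morphism $t$ preserves these kernels, so $zt(1-z)=0$. The same holds for $t^\dg$, so $z$ is natural. In particular, an orthogonal family of central projections becomes a partition when we add the complement of its support.

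Inequalities can be checked on a partition:
\begin{equation}\label{eq:local}
\text{if $a=a^\dg$ and $az_\alpha\ge0$ for all $\alpha$, then $a\ge0$.}
\end{equation}
Indeed, conjugating by $(1+a^2)^{-1}$ makes $a$ bounded, and then $a_-z_\alpha=0$ for all $\alpha$. It follows that $\norm f=\sup_\alpha\norm{fz_\alpha}$.

\begin{lemma}\label{lem:compare}
Given projections $e$ on $X$ and $p$ on $Z$, there are a partial isometry $r=pre\colon X\to Z$ and a central projection $w$ with $wr^\dg r=we$ and $(1-w)rr^\dg=(1-w)p$.
\end{lemma}
\begin{proof}
Let $r$ be the sum of a maximal family of nonzero partial isometries with orthogonal initial projections below $e$ and orthogonal final projections below $p$. By maximality and Lemma~\ref{lem:basic}(ii), $(p-rr^\dg)f(e-r^\dg r)=0$ for all $f\colon X\to Z$. Take $w$ to be the support of $p-rr^\dg$.
\end{proof}

Write $\kappa(X,Z)$ for the larger of $\aleph_0$ and the number of morphisms $X\to Z$.

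\begin{lemma}\label{lem:count}
For any $f\colon X^I\to Z$, at most $\kappa(X,Z)$ indices $i$ have $f\iota_i\ne0$.
\end{lemma}
\begin{proof}
If $f\iota_i=g$ for $n$ indices $i$, then $ngg^\dg\le ff^\dg$. So by~\eqref{eq:arch} each nonzero $g$ occurs only finitely often.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $Y$ be a generator.
\begin{enumerate}[(i)]
\item Every object $X$ has a dagger monomorphism into some $Y^I$.
\item If $b\ge0$ is a bounded endomorphism of $Y$ and $0<\lambda<\norm b$, then $m^\dg b^Im\ge\lambda w$ for some dagger monomorphism $m\colon Y\to Y^I$ and some central projection $w\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be a projection on $Y$. Apply Lemma~\ref{lem:compare} to $1_X$ and $q^J$, where $|J|>\kappa(Y,X)$. By Lemma~\ref{lem:count}, $r^\dg\iota_j=0$ for some $j$, and therefore $(1-w)q=0$.

For (i) take $q=1$. Then $w=1$, because $Y$ is a generator, and so $r$ is dagger monic. For (ii) take $X=Y$, and let $q\neq0$ be a spectral projection of $b$ at $\lambda$. Then $w\ne0$, and $m=\langle rw,1-w\rangle\colon Y\to Y^J\oplus Y$ is as required.
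\end{proof}

\section{Automatic boundedness}\label{sec:bounded}

Adjoint functors between additive categories are additive. This section shows that they are also bounded. Since morphisms may be unbounded, the bound has to vary over a partition, and it only holds after passing to an isomorphic functor.

\begin{definition}
A \emph{scale} on $X$ is an endomorphism $K$ for which there are a partition $(z_\alpha)$ and real numbers $k_\alpha\ge1$ with $Kz_\alpha=k_\alpha z_\alpha$.

An additive functor $F$ is \emph{tame at} $Y$ if:
\begin{itemize}
\item for each set $I$ there is an isomorphism $\theta_I\colon F(Y^I)\to(FY)^I$ with $\pi_i\theta_I=F(\pi_i)$, in which case we write $F[t]=\theta_JF(t)\theta_I^{-1}$ for $t\colon Y^I\to Y^J$;
\item there is an amplifiable scale $K$ on $FY$ such that $F[t](K^I)^{-1}$ is a contraction whenever $t$ is.
\end{itemize}
\end{definition}

A scale satisfies $K\ge1$, and commutes with all endomorphisms of $X$. Products of scales are scales. If $s\colon V\to X$ has a retraction $r$, then $K$ \emph{restricts} to the scale $K'=rKs$ on $V$, and $Ks=sK'$.

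For a tame functor $\theta_IF(\iota_i)=\iota_i$, so $F[t]$ is simply the matrix with entries $F(t_{ji})$. The second condition says that $\norm{F[t]z_\alpha}\le k_\alpha$ for all contractions $t$.

\begin{theorem}\label{thm:tame}
Let $F\colon\cat C\to\cat D$ be a left or right adjoint between Hilbert $*$-categories, and let $Y$ be an object of $\cat C$. Then $F$ is naturally isomorphic to a functor that is tame at $Y$.
\end{theorem}

The proof needs two lemmas. The first is in the spirit of the Hellinger--Toeplitz theorem: a morphism is bounded by a scale except on a small part of its domain.

\begin{lemma}\label{lem:HT}
For each object $V$ there is an object $Z$ with the following property. For every $g\colon X\to X'$ there are morphisms $r_0,r_1,\ldots\colon X\to Z$ and a scale $K$ on $V$ such that
\[
\sq{gs}\le K^2\sq s
\]
for every $s\colon V\to X$ satisfying $r_ns=0$ for all $n$.
\end{lemma}
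\begin{proof}
Let $Z=V^M$ with $|M|>\kappa(V,V)$. Put $b=\sq g$, and let $e_n$ be a spectral projection of $b$ at $16^n$. Lemma~\ref{lem:compare} gives partial isometries $r_n=r_ne_n\colon X\to Z$ and central projections $w_n$ with
\[
w_nr_n^\dg r_n=w_ne_n,\qquad(1-w_n)r_nr_n^\dg=1-w_n .
\]
By Lemma~\ref{lem:count} we can recursively choose $j_n\in M$ so that the contractions $s_n=r_n^\dg\iota_{j_n}(1-w_n)\colon V\to X$ satisfy $s_l^\dg bs_n=0$ for $l<n$. Note that $s_n^\dg bs_n\ge16^n(1-w_n)$. Let $v=\sum_n2^{-n}s_n$. The projection onto the kernel of $s_n^\dg b$ fixes $s_l$ for $l\ne n$, and hence fixes $v-2^{-n}s_n$. Therefore
\[
v^\dg bv\ge4^{-n}s_n^\dg bs_n\ge4^n(1-w_n).
\]
So $c=(1+v^\dg bv)^{-1}$ satisfies $c(1-w_n)\le4^{-n}$ for all $n$.

Put $z_n=w_n\prod_{l<n}(1-w_l)$, and complete this family to a partition by $z_\infty$. As $z_\infty\le1-w_n$ for all $n$, we get $cz_\infty=0$, so $z_\infty$ vanishes on $V$. Also $cz_n\le4^{1-n}z_n$. By~\eqref{eq:local}, the endomorphism $\sum_n4^{-n}z_n$ of $V$ dominates $c/4$, so it is invertible. Its inverse $K$ is a scale with $Kz_n=4^nz_n$.

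Finally, if $r_ns=0$ then $e_nsz_n=0$, and so $s^\dg bsz_n\le16^n\sq sz_n$. Now apply~\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $F$ be a left adjoint between Hilbert $*$-categories. For each object $W$ there are a positive invertible $a\in\End(FW)$ and a scale $L$ on $FW$ such that
\begin{equation}\label{eq:bound}
F(f)^\dg aF(f)\le L^2a
\end{equation}
for all contractions $f\colon W\to W$.
\end{lemma}
\begin{proof}
We first prove this with a scale $L_f$ that may depend on $f$. Let $R$ be right adjoint to $F$, and let $Z$ be the object that Lemma~\ref{lem:HT} provides for $V=FW$. Take a set $J$ larger than both $\kappa(W,W)$ and $\kappa(W,RZ)$. For each contraction $f$, that lemma applied to $F(f^J)$ gives morphisms $r_{f,n}\colon F(W^J)\to Z$ and a scale $L_f$. Apply Lemma~\ref{lem:count} to the transposes $W^J\to RZ$. It yields a single $j\in J$ such that $s=F(\iota_j)$ is killed by every $r_{f,n}$. Now $a=\sq s$ is invertible by Lemma~\ref{lem:basic}(iv). Since $F(f^J)s=sF(f)$, we obtain $F(f)^\dg aF(f)\le L_f^2a$.

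To remove the dependence on $f$, apply what we have just proved to $U=W^M$, where $M$ is larger than $\kappa(W,W)$ and $\kappa(FW,FW)$. This gives $a_U\in\End(FU)$, and a scale $L_g$ on $FU$ for each contraction $g$ on $U$. Fix $0\in M$, and put $s=F(\iota_0)$ and $a=s^\dg a_Us$. For $j\in M$, let $K_j$ be the restriction of $L_{\iota_0\pi_j}L_{\iota_j\pi_0}$ along $s$. By the pigeonhole principle, $K_j$ takes one value $K$ on a set $M_0$ of at least $\kappa(W,W)$ indices. List all contractions on $W$ as $(f_j)_{j\in M_0}$, and let $g$ be the diagonal contraction on $U$ with these entries and zeros elsewhere. Then
\[
\iota_0f_j=(\iota_0\pi_j)\,g\,(\iota_j\pi_0)\,\iota_0 .
\]
Hence $F(f_j)^\dg aF(f_j)\le(KL_g')^2a$ for all $j\in M_0$, where $L_g'$ is the restriction of $L_g$ along $s$.
\end{proof}

For a functor $F$ between dagger categories, define $\overline F$ by $\overline FX=FX$ and $\overline F(f)=F(f^\dg)^\dg$. Taking daggers turns an adjunction $F\dashv R$ into an adjunction $\overline R\dashv\overline F$.

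\begin{proof}[Proof of Theorem~\ref{thm:tame}]
If $F$ is tame at $Y$ then so is $\overline F$, with isomorphisms $(\theta_I^\dg)^{-1}$ and $\overline F[t]=F[t^\dg]^\dg$. So we may assume that $F$ is a left adjoint.

Consider pairs $(a,K)$ of a positive invertible $a\in\End(FY)$ and a scale $K$ on $FY$. Say that such a pair \emph{fits} a set $I$ if:
\begin{itemize}
\item there is an isomorphism $\theta\colon F(Y^I)\to(FY)^I$ with $\pi_i\theta=a^{1/2}F(\pi_i)$;
\item the morphism $K^I$ exists;
\item the matrix $(a^{1/2}F(t_{ji})a^{-1/2}K^{-1})$ is a contraction for each finite contractive matrix $(t_{ji})$ over $\End(Y)$.
\end{itemize}
If one pair fits all sets, then conjugating $F$ by $a^{1/2}$ at $Y$ gives a tame functor. The pairs form a set, and a pair that fits $I$ also fits all sets of no greater cardinality. Hence it suffices to find, for each infinite $I$, some pair that fits $I$.

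Let $W=Y^I$, and take $a_W$ and $L$ from Lemma~\ref{lem:uniform}. For a contraction $f$ on $W$, the morphism $\rho(f)=a_W^{1/2}F(f)a_W^{-1/2}$ satisfies $\rho(f)^\dg\rho(f)\le L^2$, and hence also $\rho(f)\rho(f)^\dg\le L^2$. Fix $0\in I$, and put
\[
a=F(\iota_0)^\dg a_WF(\iota_0),\qquad
\alpha_i=a_W^{1/2}F(\iota_i)a^{-1/2},\qquad
\beta_i=a^{1/2}F(\pi_i)a_W^{-1/2}.
\]
Then $\alpha_0$ is dagger monic and $\beta_i\alpha_j=\delta_{ij}$. Writing $p_i=\iota_i\pi_i$, we have
\[
\beta_i=\alpha_0^\dg\rho(\iota_0\pi_i)\rho(p_i),\qquad
\alpha_i=\rho(p_i)\rho(\iota_i\pi_0)\alpha_0 .
\]
A finite sum $\sum\sq{\rho(p_i)}$ is the mean of $\sq{\rho(\sum\pm p_i)}$ over all choices of signs, so it is at most $L^2$. It follows that $\sum\beta_i^\dg\beta_i\le L^4$, and dually $\sum\alpha_i\alpha_i^\dg\le L^4$. Thus there are morphisms $\beta\colon FW\to(FY)^I$ and $\alpha\colon(FY)^I\to FW$ with
\[
\pi_i\beta=\beta_i,\qquad\alpha\iota_i=\alpha_i,\qquad\beta^\dg\beta\le L^4,\qquad\alpha\alpha^\dg\le L^4 .
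\]
Clearly $\beta\alpha=1$, and so $\alpha\beta\alpha_i=\alpha_i$. Left adjoints preserve jointly epic families, so the $\alpha_i$ are jointly epic, and $\alpha\beta=1$.

Take $\theta=\beta a_W^{1/2}$, and let $K$ be the restriction of $L^5$ along $\alpha_0$. Then $K^I=\beta L^5\alpha$ exists. A finite contractive matrix may be regarded as a contraction $t$ on $W$, and $\beta\rho(t)\alpha$ has entries $a^{1/2}F(t_{ji})a^{-1/2}$. Finally,
\[
\beta\rho(t)\alpha(K^I)^{-1}=(\beta L^{-2})(\rho(t)L^{-1})(L^{-2}\alpha)
\]
is a composite of contractions.
\end{proof}

\section{Averaging}\label{sec:averaging}

Throughout this section, $Y$ is a generator of a Hilbert $*$-category $\cat C$, and $H\colon\cat C\to\cat C$ is tame at $Y$. A central projection is then determined by its component at $Y$.

\begin{definition}
An \emph{average} of an amplifiable morphism $x\colon Y\to HY$ is a morphism of the form
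\[
\varphi_m(x)=H[m^\dg]\,x^I\,m\colon\quad Y\longrightarrow Y^I\longrightarrow(HY)^I\longrightarrow HY,
\]
where $m\colon Y\to Y^I$ is a dagger monomorphism.
\end{definition}

For finite $I$ this reads $\sum_iH(m_i^\dg)xm_i$, where $\sum_im_i^\dg m_i=1$.

\begin{theorem}\label{thm:fixed}
For every amplifiable $x\colon Y\to HY$ there are averages $x_1,x_2,\ldots$ of $x$ and a morphism $x_\infty$ such that $\norm{x_\infty-x_n}\le2^{-n}$, and $H(u^\dg)x_\infty u=x_\infty$ for all unitaries $u\colon Y\to Y$.
\end{theorem}

We begin with some algebra. Let $m\colon Y\to Y^I$ and $n\colon Y\to Y^J$ be dagger monic. Comparing entries shows that $\varphi_m(x)$ is amplifiable, with
\begin{equation}\label{eq:amp}
\varphi_m(x)^J=H[(m^J)^\dg]\,x^{I\times J}\,m^J .
\end{equation}
Hence $\varphi_n\varphi_m=\varphi_{m^Jn}$. Moreover $\frac12(\varphi_m+\varphi_n)=\varphi_l$ for $l=\frac12\langle m,m,n,n\rangle$. Thus the averages of $x$ are closed under taking averages and midpoints.

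The next lemma is the crucial step. The parallelogram law makes the midpoint of two distant averages smaller than they are, but only on some subobject of $Y$. A further average moves all of $Y$, or at least a central summand, into copies of that subobject. Therefore an average of nearly minimal size must be close to all its own averages.

\begin{lemma}\label{lem:localavg}
Let $x$ be amplifiable, $\varepsilon>0$, and $z_0$ a nonzero central projection. There are a nonzero central projection $z\le z_0$ and an average $y$ of $x$ such that $\norm{H(z_Y)(y-y')z}\le\varepsilon$ for every average $y'$ of $y$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:HT} to $V=Y$ and $g=x^I$, with $|I|>\kappa(Y,Z)$. By Lemma~\ref{lem:count} some $\iota_i$ is killed by all $r_n$, so $\sq x\le K^2$ for a scale $K$. After shrinking $z_0$, we may therefore assume that $xz_0$ is bounded, and that there is a real $k\ge1$ with $\norm{H[t]z_0}\le k$ for all contractions $t$.

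For an average $y$ of $x$ and a central projection $z\le z_0$, define
\[
N(y,z)=\sup\{\norm{H[t]y^Iz}\;\mid\;I,J\text{ sets},\ t\colon Y^I\to Y^J\text{ a contraction}\}.
\]
By~\eqref{eq:amp}, $N(\varphi_m(y),z)\le N(y,z)$. In particular $\norm{yz}\le N(y,z)\le k\norm{xz_0}$. Let $c$ be the infimum of $N(y,z)$ over all averages $y$ of $x$ and all nonzero central $z\le z_0$. Put $\delta=\varepsilon/2k^2$, and choose such $y$ and $z$ with $N(y,z)^2\le c^2+\delta^2$.

Let $y'$ be an average of $y$, and put $v=\frac12(y+y')$ and $d=\frac12(y-y')$. For a contraction $t\colon Y^I\to Y^J$, the parallelogram law gives
\[
\sq{H[t]v^Iz}+\sq{H[t]d^Iz}=\tfrac12\sq{H[t]y^Iz}+\tfrac12\sq{H[t](y')^Iz}\le c^2+\delta^2 .
\]
If $t$ is dagger monic, then $d^Iz=H[t^\dg]H[t]d^Iz$, so that $\sq{d^Iz}\le k^2\sq{H[t]d^Iz}$. Thus
\begin{equation}\label{eq:convex}
\sq{H[t]v^Iz}+k^{-2}\sq{d^Iz}\le c^2+\delta^2 .
\end{equation}
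Any contraction $t$ is a block of the dagger monomorphism $\langle t,(1-t^\dg t)^{1/2}\rangle$. Passing to a block only decreases the first term, so~\eqref{eq:convex} holds for all contractions.

Now suppose $0<\lambda<\norm{dz}^2$. Lemma~\ref{lem:absorb}(ii) gives a dagger monomorphism $m\colon Y\to Y^M$ and a central projection $w\neq0$ with $m^\dg\sq{d^Mz}m\ge\lambda w$. Multiplying by $1-z$ shows that $w\le z$. Given a contraction $t\colon Y^I\to Y^J$, apply~\eqref{eq:convex} to the contraction $t(m^I)^\dg\colon Y^{M\times I}\to Y^J$, and conjugate by $m^Iw$. By~\eqref{eq:amp}, the result implies
\[
\sq{H[t]\varphi_m(v)^Iw}+k^{-2}\lambda w\le(c^2+\delta^2)w .
\]
As $\varphi_m(v)$ is an average of $x$, we find
\[
c^2\le N(\varphi_m(v),w)^2\le c^2+\delta^2-k^{-2}\lambda ,
\]
that is, $\lambda\le k^2\delta^2$. Hence $\norm{dz}\le k\delta$, and $\norm{H(z_Y)(y-y')z}\le2k^2\delta=\varepsilon$.
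\end{proof}

\begin{lemma}\label{lem:globalavg}
Let $x$ be amplifiable and $\varepsilon>0$. There is an average $y$ of $x$ with $\norm{y-y'}\le\varepsilon$ for every average $y'$ of $y$.
\end{lemma}
\begin{proof}
Take a maximal orthogonal family of nonzero central projections $z_\alpha$, each having an average $y_\alpha=\varphi_{m_\alpha}(x)$ as in Lemma~\ref{lem:localavg}. By that lemma the family is a partition. Say $m_\alpha\colon Y\to Y^{I_\alpha}$, and let $I$ be the disjoint union of the $I_\alpha$. The morphisms $m_\alpha z_\alpha$ are the blocks of a morphism $m\colon Y\to Y^I$. Since $m^\dg mz_\alpha=z_\alpha$ for all $\alpha$, it is dagger monic. Put $y=\varphi_m(x)$.

The morphism $mz_\alpha$ has only one nonzero block, so
\[
yz_\alpha=H[z_\alpha m_\alpha^\dg]\,x^{I_\alpha}m_\alpha z_\alpha=H((z_\alpha)_Y)\,y_\alpha z_\alpha .
\]
For any dagger monomorphism $n\colon Y\to Y^J$, naturality of $z_\alpha$ now gives
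\[
\varphi_n(y)z_\alpha=\varphi_n(yz_\alpha)=H((z_\alpha)_Y)\,\varphi_n(y_\alpha)z_\alpha .
\]
Thus $\norm{(y-\varphi_n(y))z_\alpha}\le\varepsilon$ for all $\alpha$, and the claim follows from~\eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $x_0=x$. Use Lemma~\ref{lem:globalavg} to choose an average $x_n$ of $x_{n-1}$ that lies within $2^{-n}$ of all its own averages. These include $x_l$ for $l\ge n$. So $(x_n-x_1)_{n\geq1}$ is a Cauchy sequence of bounded morphisms, and there is $x_\infty$ with $\norm{x_\infty-x_n}\le2^{-n}$.

If $u$ is unitary, then $H(u^\dg)x_nu$ is an average of $x_n$. Let $(z_\alpha)$ and $(k_\alpha)$ describe the scale of $H$. Then
\[
\norm{(H(u^\dg)x_\infty u-x_\infty)z_\alpha}\le(k_\alpha+2)2^{-n}
\]
for all $n$ and $\alpha$, whence $H(u^\dg)x_\infty u=x_\infty$.
\end{proof}

\section{Dagger adjunctions}\label{sec:adjunctions}

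We can now prove the main result. An inner product on $FY$ is a morphism $FY\to\overline FY$. The adjunction turns it into a morphism out of $Y$, which we know how to average.

\begin{theorem}\label{thm:main}
Let $\cat C$ and $\cat D$ be Hilbert $*$-categories, where $\cat C$ has a generator. Every functor $F\colon\cat C\to\cat D$ with a left or right adjoint is naturally isomorphic to a dagger functor. This dagger functor is unique up to unitary natural isomorphism.
\end{theorem}
\begin{proof}
The dagger of an isomorphism from $\overline F$ to a dagger functor $G$ is an isomorphism from $G$ to $F$. So we may assume $F\dashv R$. Choose a generator of the form $Y=Y_0\oplus Y_0$. By Theorem~\ref{thm:tame} we may assume that $F$ is tame at $Y$, with isomorphisms $\theta_I$ and scale $K$.

The functor $R\overline F$ is a composite of right adjoints. Hence it is isomorphic to a functor $H$ that is tame at $Y$, say with isomorphisms $\theta'_I$. The adjunction gives additive bijections $\tau\colon\cat D(FX,FX')\to\cat C(X,HX')$ with
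\begin{equation}\label{eq:tau}
\tau\big(F(g)^\dg hF(f)\big)=H(g^\dg)\,\tau(h)\,f .
\end{equation}

\emph{Step 1: an invariant form on $FY$.} Let $x=\tau(1_{FY})$. By~\eqref{eq:tau}, the morphism $\theta'_I\tau(\theta_I^\dg\theta_I)\colon Y^I\to(HY)^I$ has entries $\tau(F(\iota_i)^\dg\theta_I^\dg\theta_IF(\iota_j))=\delta_{ij}x$. So $x$ is amplifiable, and
\[
\varphi_m(x)=H(m^\dg)\tau(\theta_I^\dg\theta_I)m=\tau\big(\sq{F[m]}\big)
\]
for every dagger monomorphism $m\colon Y\to Y^I$. Tameness gives $\sq{F[m]}\le K^2$, and also $1=\sq{F[m^\dg]F[m]}\le K^2\sq{F[m]}$. Theorem~\ref{thm:fixed} therefore provides $h_n,h\in\End(FY)$ with
\[
K^{-2}\le h_n\le K^2,\qquad\norm{\tau(h-h_n)}\le2^{-n},\qquad F(u)^\dg hF(u)=h
\]
for all unitaries $u$ on $Y$.

\emph{Step 2: $h$ is self-adjoint and $K^{-2}\le h\le K^2$.} Let $W=Y\oplus HY$, and choose a functor $F_1\cong F$ that is tame at $W$. For $d\colon Y\to HY$, write $\tilde d=\iota_2d\pi_1\in\End(W)$. By~\eqref{eq:tau}, $\tau^{-1}(d)=\tau^{-1}(1_{HY})F(d)$. As $d=\pi_2\tilde d\iota_1$, this equals $pF_1(\tilde d)q$ for morphisms $p$ and $q$ that do not depend on $d$.

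Put $c=(1+pp^\dg+q^\dg q)^{-1}$, so that $cp$ and $qc$ are contractions. Let $(z_\alpha)$ and $(k_\alpha)$ describe the scale of $F_1$. Then
\[
\norm{c(h-h_n)cz_\alpha}\le k_\alpha2^{-n}.
\]
Letting $n\to\infty$ gives $c(h-h^\dg)cz_\alpha=0$. By~\eqref{eq:closed} it also gives $c(h-K^{-2})cz_\alpha\ge0$ and $c(K^2-h)cz_\alpha\ge0$. The claim follows from~\eqref{eq:local} and invertibility of $c$.

In particular $h$ is positive and invertible. Both $h^{\pm1/2}$ are amplifiable, because $h^{\pm1/2}K^{-1}$ are contractions and $K$ is amplifiable.

\emph{Step 3: $F(b)^\dg h=hF(b^\dg)$ for all $b\in\End(Y)$.} The solutions $b$ of this equation form a rational subalgebra $S$ of $\End(Y_0\oplus Y_0)$, which contains the inverse of each of its invertible elements. By Step~1, $S$ contains the unitaries
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}f&(1-ff^\dg)^{1/2}\\(1-f^\dg f)^{1/2}&-f^\dg\end{pmatrix},
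\]
where $f$ is any contraction on $Y_0$. Hence $S$ contains the matrix units, and then all bounded endomorphisms. Every endomorphism is a fraction of bounded ones, so $S=\End(Y)$.

\emph{Step 4: extension to all objects.} Put $h_I=\theta_I^\dg h^I\theta_I$. For $t\colon Y^I\to Y^J$, Step~3 applied to each entry gives $F[t]^\dg h^J=h^IF[t^\dg]$. Equivalently, $F(t)^\dg h_J=h_IF(t^\dg)$.

By Lemma~\ref{lem:absorb}(i), each object $X$ has a dagger monomorphism $s\colon X\to Y^I$. Define
\[
h_X=F(s)^\dg h_IF(s)=\sq{(h^{1/2})^I\theta_IF(s)},
\]
which is positive and invertible by Lemma~\ref{lem:basic}(iv). Given $f\colon X\to X'$, let $s'\colon X'\to Y^J$ be the dagger monomorphism chosen for $X'$, and put $t=s'fs^\dg$. Then $ts=s'f$ and $t^\dg s'=sf^\dg$, so
\[
F(f)^\dg h_{X'}=F(s)^\dg F(t)^\dg h_JF(s')=F(s)^\dg h_IF(t^\dg s')=h_XF(f^\dg).
\]
This says that $f\mapsto h_{X'}^{1/2}F(f)h_X^{-1/2}$ is a dagger functor. It is isomorphic to $F$ by construction.

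\emph{Uniqueness.} Let $\sigma\colon G\Rightarrow G'$ be an isomorphism of additive dagger functors. Then $\sigma^\dg\sigma$ is natural. Since $G$ preserves contractions, functional calculus makes $(\sigma^\dg\sigma)^{1/2}$ natural with respect to bounded morphisms, and hence with respect to their fractions. So $\sigma(\sigma^\dg\sigma)^{-1/2}$ is a unitary natural isomorphism.
\end{proof}

\begin{corollary}\label{cor:adjunction}
Every adjunction $F\dashv R$ between Hilbert $*$-categories with generators is isomorphic to a dagger adjunction. In particular also $R\dashv F$, and the monad $RF$ is isomorphic to a dagger Frobenius monad.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $F$ and to $R$, and transport the unit and counit. Then $R\cong\overline R\dashv\overline F\cong F$. Dagger adjunctions induce dagger Frobenius monads by~\cite{HKmonads}.
\end{proof}

\begin{corollary}
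Every equivalence between the underlying categories of two Hilbert $*$-categories with generators is isomorphic to a dagger equivalence.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it is isomorphic to a dagger functor, which is full, faithful and essentially surjective. Any isomorphism $f$ yields a unitary $f(f^\dg f)^{-1/2}$, so this functor is surjective up to unitary isomorphism.
\end{proof}

\section{The adjoint functor theorem}\label{sec:aft}

A functor $G\colon\cat C\to\cat D$ has \emph{finite solution sets} if for each object $A$ of $\cat D$ there are finitely many morphisms $\eta_i\colon A\to GX_i$ such that every $A\to GX$ is of the form $G(f)\eta_i$. Recall from~\cite[Section~5]{HK} that the \emph{finitely based} dagger limits are built from finite dagger products, dagger equalizers and dagger intersections. They include joint dagger equalizers of arbitrary families of parallel morphisms.

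\begin{theorem}\label{thm:aft}
For a dagger functor $G\colon\cat C\to\cat D$ between Hilbert $*$-categories with generators, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has a dagger adjoint;
\item $G$ has a left or right adjoint;
\item $G$ preserves finitely based dagger limits and has finite solution sets.
\end{enumerate}
The dagger adjoint is unique up to unitary natural isomorphism.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii) A dagger functor that preserves limits also preserves dagger limits~\cite[Section~3]{HK}. The unit provides solution sets with one element.

(iii)$\Rightarrow$(ii) This is Freyd's argument~\cite[V.6]{MacLane}. The comma category $A\downarrow G$ has finite products and joint equalizers, because $\cat C$ has them and $G$ preserves them. The product of a finite solution set is weakly initial, and the joint equalizer of all its endomorphisms is initial. So $G$ has a left adjoint.

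(ii)$\Rightarrow$(i) Apply Theorem~\ref{thm:main} to the adjoint. This also gives uniqueness.
\end{proof}

The next two examples show that finiteness of the solution sets and the directed colimits are both needed.

\begin{example}
The dagger functor $G=(-)\otimes\ell^2(\mathbb N)$ on $\cat{Hilb}$ preserves finitely based dagger limits. It has small solution sets, because any $A\to GX$ factors through $GX'$ for a subspace $X'$ of dimension at most $\aleph_0\cdot\dim A$. But it has no adjoint. For if $\sum_nx_n\otimes e_n\colon\mathbb C\to GX$ were universal, then every square-summable sequence would be of the form $(f(x_n))_n$ for a bounded functional $f$, and hence would be $O(\norm{x_n})$. This is impossible since $\sum_n\norm{x_n}^2<\infty$.
\end{example}

\begin{example}
For a subfield $k\subseteq\mathbb R$, let $\cat{FHilb}_k$ be the dagger category of finite-dimensional $k$-vector spaces with positive definite symmetric bilinear forms. It is finitely based dagger complete, has a generator, and satisfies the first two conditions of Definition~\ref{def:hilbert}.

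Suppose $\alpha=\sqrt[3]2\notin k$, and put $k'=k(\alpha)$. Extension of scalars is a dagger functor $G\colon\cat{FHilb}_k\to\cat{FHilb}_{k'}$. Restriction of scalars, with any choice of inner products, is a right adjoint $R$. Hence $\overline R$ is a left adjoint, and $G$ satisfies (ii) and (iii). But $G$ has no dagger adjoint. Being isomorphic to $R$, it would send the self-adjoint morphism $\alpha\colon k'\to k'$ to a self-adjoint map with characteristic polynomial $x^3-2$, which has nonreal roots.

We can even arrange that both categories admit polar decomposition in the sense of~\cite[Section~8]{HK}. Let $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ be complex conjugation, and let $\sigma'$ be a conjugate of $\sigma$ that moves $\alpha$. Let $\gamma$ generate the pro-$3$ part of the closed subgroup generated by $\sigma\sigma'$. Then $\sigma\gamma\sigma=\gamma^{-1}$, and $\gamma$ permutes the roots of $x^3-2$ cyclically. Let $k$ be the fixed field of $\sigma$ and $\gamma$, so that $k'$ is the fixed field of $\sigma$ and $\gamma^3$. Each of the two absolute Galois groups is topologically generated by its conjugates of $\sigma$. So neither field has a proper Galois extension inside $\mathbb R$. Over both fields, therefore, self-adjoint maps are diagonalizable and positive numbers have square roots, and the usual construction of polar decomposition applies.
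\end{example}

We leave open whether the generators can be omitted from Theorem~\ref{thm:aft}.

\section{Bimodules}\label{sec:bimodules}

Infinite sums served to make functors tame and to prove Lemma~\ref{lem:absorb}. Over a simple C*-algebra, finite sums suffice for both. In this section C*-algebras are complex and unital. Bimodules are purely algebraic, with complex scalars acting in the same way on both sides. Call a bimodule \emph{dualizable} if it is finitely generated and projective on each side.

\begin{theorem}\label{thm:bimodules}
Let $A$ and $B$ be simple C*-algebras, and $X$ a dualizable $A$-$B$-bimodule. Then $X$ has an inner product making it a Hilbert $B$-module with $\langle ax,y\rangle=\langle x,a^*y\rangle$ for all $a\in A$.

The dualizable $B$-$B$-bimodules form a semisimple category, which is monoidally equivalent to a rigid C*-tensor category with simple unit.
\end{theorem}

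By symmetry $X$ also has a compatible $A$-valued inner product. So $X$ is a Hilbert bimodule of finite index in the sense of~\cite{KPW}, where both inner products are part of the given data.

\begin{example}
A derivation $\delta\colon B\to B$ defines a left action $b\mapsto\left(\begin{smallmatrix}b&\delta(b)\\0&b\end{smallmatrix}\right)$ on the right module $B^2$. This bimodule is an extension of $B$ by $B$, so it is dualizable, and it splits exactly when $\delta$ is inner. Thus Theorem~\ref{thm:bimodules} contains Sakai's theorem that derivations of simple unital C*-algebras are inner~\cite{Sakai}.
\end{example}

\begin{example}
Simplicity cannot be dropped. Let $B$ be the unitization of the compact operators on $\ell^2(\mathbb N)$, and let $g=1+p$ for a projection $p$ of infinite rank and corank. Let $X$ be $B$ with the left action twisted by $b\mapsto gbg^{-1}$. A compatible inner product would be given by a positive invertible $h\in B$ with $ghg$ scalar. But $g^{-2}\notin B$.
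\end{example}

Write $\cat{Proj}(A)$ for the C*-category of right Hilbert modules $pA^n$, where $p\in M_n(A)$ is a projection, with all module maps. It is equivalent to the category of finitely generated projective right modules. From now on all index sets are finite and all scales are real numbers, also in the definitions of tameness and of averages.

\begin{lemma}\label{lem:simpletame}
If $A$ is simple, every linear left or right adjoint $G\colon\cat{Proj}(A)\to\cat{Proj}(B)$ is tame at every object.
\end{lemma}
\begin{proof}
Passing to $\overline G$ if necessary, assume $F\dashv G$. Put $X=GA$. Every object is a retract of some $A^n$, so it suffices to show that the homomorphism $\rho\colon A\to\End(X)$ given by $G$ is completely bounded.

First, $\rho$ is bounded, by a classical argument~\cite{Sinclair}. We may assume that $A$ is infinite-dimensional, so that it contains pairwise orthogonal positive elements $a_1,a_2,\ldots$ of norm one. Suppose each map $a\mapsto\rho(a_n^2aa_n^2)$ is unbounded. Choose $b_n$ with $\norm{b_n}\le2^{-n}$ and $\norm{\rho(a_n^2b_na_n^2)}>n\norm{\rho(a_n)}^2$. Then $b=\sum_na_nb_na_n$ satisfies $a_nba_n=a_n^2b_na_n^2$, so $\norm{\rho(b)}>n$ for all $n$, which is absurd. Hence one of these maps is bounded. For that $n$, simplicity gives a finite sum $1=\sum_ic_ia_n^2d_i$. Now $a=\sum_{i,j}c_ia_n^2(d_iac_j)a_n^2d_j$ shows that $\rho$ is bounded.

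Next, $X\cong\hom(B,GA)\cong\hom(FB,A)$ is finitely generated as a left $A$-module, say by $x_1,\ldots,x_l$. For a state $\omega$ of $B$, let $X_\omega$ be the Hilbert space obtained from $X$ and the form $\omega(\langle-,-\rangle)$. Then $M_l(A)$ acts on $X_\omega^l$ with norm at most $l^2\norm\rho$, and $(x_1,\ldots,x_l)$ is a cyclic vector. By Haagerup's theorem~\cite{Haagerup}, a bounded unital representation $\pi$ of a C*-algebra with a cyclic vector has $\norm\pi_{cb}\le\norm\pi^4$. The $*$-representations of $\End(X)$ on the spaces $X_\omega$ are jointly faithful, so $\norm\rho_{cb}\le(l^2\norm\rho)^4$.
\end{proof}

\begin{lemma}\label{lem:simplemain}
If $A$ is simple, every linear left or right adjoint $\cat{Proj}(A)\to\cat{Proj}(B)$ is naturally isomorphic to a dagger functor.
\end{lemma}
\begin{proof}
Take $Y=A\oplus A$. Its endomorphism algebra is simple, so the only nonzero central projection is $1$. Lemma~\ref{lem:absorb}(i) clearly holds. For Lemma~\ref{lem:absorb}(ii), put $c=(b-\lambda)_+\neq0$. By simplicity there is a finite sum $\sum_ia_i^\dg ca_i=1$. Then $m_i=c^{1/2}a_i$ satisfy $\sum_im_i^\dg m_i=1$ and $\sum_im_i^\dg bm_i\ge\lambda$.

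Now the proofs of Theorems~\ref{thm:fixed} and~\ref{thm:main} apply with finite index sets, with Lemma~\ref{lem:simpletame} in place of Theorem~\ref{thm:tame}. The appeal to Lemma~\ref{lem:HT} is not needed, because all morphisms are bounded, and every partition used can be taken to be $\{1\}$. The remaining ingredients are completeness in norm, functional calculus and Lemma~\ref{lem:basic}(iv), which hold in every C*-category.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimodules}]
The functor $(-)\otimes_AX\colon\cat{Proj}(A)\to\cat{Proj}(B)$ has left adjoint $(-)\otimes_B\hom_A(X,A)$. By Lemma~\ref{lem:simplemain} it is isomorphic to a dagger functor $G$. Thus $X$ is isomorphic to the Hilbert module $GA$, on which $A$ acts by a $*$-homomorphism.

Now let $A=B$. Every linear endofunctor $G$ of $\cat{Proj}(B)$ is isomorphic to $(-)\otimes_BGB$, and if $F\dashv G$ then $GB\cong\hom(FB,B)$ is dualizable. So the dualizable bimodules are monoidally equivalent to the linear endofunctors that have a left adjoint, composed in diagrammatic order. By Lemma~\ref{lem:simplemain} we may restrict to dagger functors with a dagger adjoint. These form a rigid C*-tensor category with direct sums and subobjects. The endomorphism algebra of its unit is the centre $\mathbb C$ of $B$. All endomorphism algebras in such a category are finite-dimensional~\cite{LR}, so it is semisimple.
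\end{proof}

\end{document}
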